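\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}

\def\one{\mathbf{1}}
\def\Na{\mathbf{N}}
\def\Re{\mathbf{R}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\w{\omega}
\newcommand{\df}[1]{\textit{\textbf{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{axiom*}{Axiom}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Time-consistent aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the rules for aggregating time preferences that are Paretian, time consistent, and continuous in the distant future. We assume neither independence of irrelevant alternatives nor a functional form for society. When agents differ in their discount factors and in given per-period utilities, the only such rules are weighted Nash products of discounted utilities. Without continuity, every Borel rule is still a Nash product at generic profiles. For general classes of preferences over dated rewards, every such rule is either a dictatorship or a Nash product over agents whose class is discounted utility. Geometric and parimutuel aggregation of discount factors follow as special cases.
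\end{abstract}

\maketitle

\section{Introduction}

A group whose members disagree about discounting can easily end up disagreeing with its own future self. Suppose that one agent discounts by $0.9$ per year, another by $0.5$, and that a planner averages their present values. The planner prefers \$100 in two years to \$72 in one year. A year later she repeats the calculation and takes the \$72. We ask which aggregation rules respect unanimity and avoid such reversals.

\citet{CEM}, henceforth CEM, give an answer in a special case. Their alternatives are dated rewards, all agents have the same linear utility, and society is assumed to have that utility and a discount factor of its own. Adding a version of Arrow's independence of irrelevant alternatives (IIA), they obtain the geometric mean of discount factors. They leave open the problem of aggregating per-period utilities together with discount factors.

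Our contribution is to solve this problem, without IIA and without any assumption on the form of the social preference. We use three axioms. The first is weak Pareto. The second is a weak form of time consistency: the ranking of two projects that start at date $t$ does not depend on how the agents discounted the periods before $t$. The third is continuity: a strict ranking of two finite projects is not overturned by changing discount rates sufficiently far in the future.

Our first result is that these axioms characterize the \emph{Nash rules}, which rank streams by
\[
\prod_i \Big(\sum_t f_i(t)u_i(x_t)\Big)^{\eta_i},
\]
with weights $\eta_i$ that do not depend on the discount factors $f_i$. The result covers dated rewards, public streams and private allocations. It holds even if all agents are known to display decreasing impatience. For dated rewards the rule gives the geometric mean, and for private allocations it gives parimutuel equilibrium. So the two aggregation methods that CEM treat separately have a common foundation.

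Our second result shows that continuity does little of the work. On the domain of all strictly decreasing discount factors, a Borel rule that satisfies the other two axioms is a Nash rule outside a meager set of profiles.

Our third result drops discounted utility for the individuals as well. Each agent draws her one-period tradeoffs from some class, on which we impose no functional form. We describe all the rules that satisfy the axioms. Either there is a dictator, or the rule is a Nash product and every agent who has any influence belongs to a discounted utility class. This gives a version of Arrow's theorem in which time consistency and continuity replace IIA, and it identifies discounted utility as the only way out. A fourth result shows that decreasing impatience is not a way out.

\medskip
\noindent\textbf{Related literature:}
\citet{weitzman} proposes averaging discount factors. \citet{zuber} and \citet{JY} show that Pareto, history independence and stationarity over streams leave essentially no room for compromise between different discount rates. One response weakens Pareto \citep{FK,HL}. Another lets the social criterion depend on the date or on history \citep{hayashi,MH,miyagishima}. A third studies criteria that use several discount rates \citep{CE,DB}. For time lotteries, \citet{MPST} reconcile Pareto and stationarity at a fixed profile of exponential discounters by giving up expected utility for society. We keep Pareto, allow dependence on the date and on past consumption, and exclude only dependence on past discount rates. The closest result is Theorem 2 of CEM, which our Theorem~\ref{thm:nash} contains for positive discount factors.

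The Nash product has been characterized by means of independence or scale-invariance axioms; see \citet{KN}, \citet{roberts} and \citet{sprumont}. Here such properties are conclusions. Once they are derived, the last step (Lemma~\ref{lem:cone}) is a standard argument from that literature. \citet{genest} and \citet{dietrich} obtain geometric pooling of beliefs from consistency with Bayesian updating. Updating can reweight the states arbitrarily, whereas the passage of time only deletes an initial segment of dates.

\citet{KM} characterize the domains that escape the theorem of \citet{arrow} when IIA is kept. \citet{chichilnisky} replaces IIA by continuity, and obtains an impossibility for topological reasons that play no role here. Our use of H\"older's theorem follows the theory of measurement scales \citep{narens}. The proof of Theorem~\ref{thm:generic} adapts the topological zero--one law \citep[Section 8]{kechris}.

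\section{The Model}

\subsection{Notational conventions}

Dates are elements of $\Na=\{0,1,\ldots\}$, and the set of agents is $M=\{1,\ldots,m\}$, with $m\geq 2$. For vectors, $a\gg b$ means that $a_i>b_i$ for all $i$. A vector of ones is denoted by $\one$, and $\Delta=\{\eta\in\Re^m_+:\sum_i\eta_i=1\}$. A set is \df{meager} if it is a countable union of nowhere dense sets, and \df{residual} if its complement is meager.

\subsection{Discount factors}

A \df{discount factor} is a non-increasing $f:\Na\to(0,1]$ with $f(0)=1$. Its \df{rate} at date $t$ is $\log f(t)-\log f(t+1)$. It displays \df{decreasing impatience} if its rates are non-increasing. Its \df{shift} by $t$ periods is $f^t(s)=f(t+s)/f(t)$. Two discount factors \df{agree up to $n$} if they coincide at dates $0,\ldots,n$.

A nonempty set $\F$ of discount factors is \df{rich} if it is closed under shifts and, for each $f\in\F$ and $n$, there is $\ep>0$ with the following property. If $g$ agrees with $f$ up to $n$, and the rates of $g$ from date $n$ on form a non-increasing, eventually constant sequence in $(0,\ep)$, then $g\in\F$.

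The set of all discount factors is rich, as are the strictly decreasing ones and the summable ones. So is the set $\F^{DI}$ of summable discount factors with decreasing impatience: their rates are positive, and one may take $\ep$ to be the rate at date $n$.

\subsection{Streams and aggregators}\label{sec:streams}

Outcomes are bundles in $\Re^L_+$. Agent $i$ has a continuous \df{utility} $u_i:\Re^L_+\to\Re_+$ with $u_i(0)=0$. On each ray from the origin, $u_i$ is either zero or strictly increasing, and $u_i(c\one)\to\infty$ as $c\to\infty$. Public consumption corresponds to $L=1$. Private consumption corresponds to $L=m$, with $u_i$ depending on the $i$th coordinate. The utilities are arbitrary, and are held fixed until Section~\ref{sec:general}.

A \df{stream} is a sequence $x=(x_0,x_1,\ldots)$ of bundles, finitely many of them nonzero, that gives each agent positive utility at some date. For $c>0$, the \df{dated reward} $(c,t)$ is the stream that pays $c\one$ at date $t$ and nothing otherwise. The set of alternatives $\A$ is any set of streams that contains the dated rewards, is closed under multiplication by positive scalars, and contains $x$ if and only if it contains the delayed stream $(0,x)$. It may consist of the dated rewards alone, or of all streams.

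A \df{profile} is $f=(f_1,\ldots,f_m)\in\F^M$. Shifts and agreement of profiles are defined agent by agent. Agent $i$ ranks streams by
\[
U_i(x;f)=\sum_t f_i(t)u_i(x_t).
\]
A \df{social preference} is a complete and transitive relation $\succeq$ on $\A$ such that $\{\la:\la x\succeq y\}$ and $\{\la:y\succeq\la x\}$ are closed in $\Re_{++}$ for all $x,y$. An \df{aggregator} assigns a social preference $\succeq_f$ to each profile $f$. It is the \df{Nash rule} with weights $\eta\in\Delta$ if, for every $f$, the relation $\succeq_f$ is represented by $\prod_i U_i(x;f)^{\eta_i}$.

\section{Main results}

We begin with the axioms.

\begin{axiom*}[Pareto]
If $U_i(x;f)>U_i(y;f)$ for all $i$, then $x\succ_f y$.
\end{axiom*}

\begin{axiom*}[Weak time consistency]
If $f^t=g^t$, then $\succeq_f$ and $\succeq_g$ agree on the alternatives that are zero before date $t$.
\end{axiom*}

\begin{axiom*}[Continuity]
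If $x\succ_f y$, there is $n$ such that $x\succ_g y$ for every profile $g$ that agrees with $f$ up to $n$.
\end{axiom*}

Weak time consistency says that a planner at date $t$, who sees only the preferences that the agents then have, can use \emph{some} rule that upholds earlier decisions about projects that have not yet begun. That rule may vary with $t$. Continuity allows the horizon $n$ to depend on $x$, $y$ and $f$. It is weaker than continuity with respect to pointwise convergence of profiles.

We compare these axioms with those of CEM, extended to our setting. \df{Time consistency} requires the later planner to use the same rule: $x\succeq_{f^t}y$ if and only if $\succeq_f$ ranks $x$ delayed by $t$ periods weakly above $y$ delayed by $t$ periods. \df{IIA} requires that if $J$ is a finite set of dates, and $f_i$ is proportional to $g_i$ on $J$ for each $i$, then $\succeq_f$ and $\succeq_g$ agree on the alternatives that are zero outside $J$.

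\subsection{Characterization of the Nash rules}

\begin{theorem}\label{thm:nash}
Let $\F$ be rich, and consider an aggregator on $\F^M$ that satisfies Pareto. The following are equivalent:
\begin{enumerate}
\item\label{it:weak} It satisfies Weak time consistency and Continuity.
\item\label{it:tc} It satisfies Time consistency and Continuity.
\item\label{it:iia} It satisfies IIA.
\item\label{it:nash} It is a Nash rule.
\end{enumerate}
The weights in \eqref{it:nash} are unique.
\end{theorem}

The main implication is from \eqref{it:weak} to \eqref{it:nash}. By Continuity, we may rewrite the distant future without affecting a given decision. We rewrite it so that the same conflict of interest recurs there, between two large and remote rewards. By Pareto, society must resolve the remote conflict as it resolves the present one. Two different profiles can be given the same distant future in this way, so Weak time consistency ties their present decisions together.

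\begin{remark}
With dated rewards and $u_i(c)=c$, we recover the geometric mean of CEM. The theorem shows that their restriction on the form of the social preference is unnecessary, and that IIA can be weakened to Continuity. If instead IIA is kept for every pair of dates, Time consistency can be dropped.\footnote{The arithmetic mean of discount factors is no counterexample. It satisfies IIA for pairs of dates that include date $0$, but not for other pairs.}
\end{remark}

\begin{remark}
There is no conflict with \citet{zuber} or \citet{JY}. Our axioms concern projects that have not yet begun. Once consumption has taken place, a Nash rule ranks continuations in light of the utility that each agent has already received.
\end{remark}

\begin{remark}
The three axioms are independent. Universal indifference violates only Pareto, and the sum $\sum_iU_i$ violates only Weak time consistency. Only Continuity is violated by using one Nash rule when $f_1^t=f_2^t$ for some $t$, and another otherwise. The infinite horizon matters too: with a last date $T$, the rule $\sum_iU_i(x;f)/f_i(T)$ would satisfy all three.
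\end{remark}

\begin{remark}
The restriction to finite streams is harmless. Suppose that discount factors are summable, that $\A$ contains all streams, and that each $\succeq_f$ extends to a Paretian social preference over bounded infinite sequences with positive utilities. Such a sequence $x$ is dominated by a long truncation of $\la x$ when $\la>1$, and dominates one when $\la<1$. Letting $\la\to1$ shows that the Nash product represents the extension.
\end{remark}

\subsection{Aggregation without continuity}

Let $\F$ be the set of strictly decreasing discount factors. Identify a profile with its sequence of rate vectors in $(\Re^m_{++})^{\Na}$, which is a Polish space in the product topology. An aggregator is \df{Borel} if $\{f:x\succ_f y\}$ is a Borel set for all dated rewards $x,y$.

\begin{theorem}\label{thm:generic}
If a Borel aggregator on this domain satisfies Pareto and Weak time consistency, then it coincides with a single Nash rule on a residual set of profiles.
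\end{theorem}

\begin{remark}
Measurability cannot be dropped. Call $f$ and $g$ equivalent if $f^t=g^t$ for some $t$, and use the axiom of choice to select a profile $f^*$ from each class. Rescale each $f_i$ so that it eventually equals $f_i^*$, and add up the rescaled discounted utilities. This utilitarian rule satisfies Pareto and Weak time consistency. The situation resembles the one that \citet{zame} describes for intergenerational equity.
\end{remark}

\section{General time preferences and dated rewards}\label{sec:general}

We now stop assuming that individuals maximize discounted utility. The alternatives are dated rewards $(c,t)\in\Re_{++}\times\Na$, as in \citet{FR}, and the aggregator sees only the agents' rankings of them.

A \df{tradeoff} is an increasing homeomorphism $h$ of $\Re_{++}$ with $h(c)\leq c$ for all $c$. A \df{time preference} is a sequence $(h_0,h_1,\ldots)$ of tradeoffs. The agent is indifferent between $(c,t+1)$ and $(h_t(c),t)$, and so ranks $(c,t)$ by its \df{present value} $h_0\circ\cdots\circ h_{t-1}(c)$. This describes any continuous, weakly impatient preference that is strictly increasing in the reward, provided that every dated reward has an equivalent at every date. Discounted utility is the case in which
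\[
u(h_t(c))=\frac{f(t+1)}{f(t)}\,u(c),
\]
with $u$ a utility as in Section~\ref{sec:streams} and $L=1$.

Social preferences and the three axioms are as before. The shift by $t$ periods is now $(h_t,h_{t+1},\ldots)$, and agreement up to $n$ means equality of $h_0,\ldots,h_{n-1}$. An aggregator is \df{dictatorial} if the social preference always equals that of one fixed agent.

A \df{model} is a set $H$ of tradeoffs that contains the identity and, for all $c>d>0$, some $h$ with $h(c)=d$. In words, a model must accommodate any answer to a single question about a one-period delay. It is a \df{discounting model} if, for some utility $u$, it consists of the maps $c\mapsto u^{-1}(\delta u(c))$ with $\delta\in(0,1]$. The set of all tradeoffs is a model. So is the family $h(c)=c^2/(c+\kappa)$, $\kappa\geq0$, in which larger rewards are discounted less. Neither is a discounting model, because their elements do not commute.

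\begin{theorem}\label{thm:models}
Let $H_1,\ldots,H_m$ be models, and let the domain consist of all profiles in which the tradeoffs of each agent $i$ belong to $H_i$. An aggregator satisfies Pareto, Weak time consistency and Continuity if and only if one of the following holds:
\begin{enumerate}
\item It is dictatorial.
\item There is a set $K$ of at least two agents, each with a discounting model $H_i$ (with utility $u_i$) and a weight $\eta_i>0$, such that the social preference is always represented by
\[
\prod_{i\in K}\big(f_i(t)u_i(c)\big)^{\eta_i},
\]
where $f_i$ is the discount factor of agent $i$ at the given profile.
\end{enumerate}
\end{theorem}

\begin{remark}
If at most one agent has a discounting model, the axioms force dictatorship. This happens on the unrestricted domain, and also on the one-parameter family above. A rule that satisfies the axioms and gives every agent some influence exists if and only if all the models are discounting models.
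\end{remark}

The domains in Theorem~\ref{thm:models} let tradeoffs come in any order. One might hope that decreasing impatience would help. For general time preferences, this property \citep{prelec} means that $h_t\leq h_{t+1}$ for all $t$.

\begin{theorem}\label{thm:DI}
Consider an aggregator of time preferences that satisfies Pareto, Weak time consistency and Continuity.
\begin{enumerate}
\item\label{it:DU} Suppose that its domain contains every discounted utility profile $(u_i,f_i)_{i\in M}$ with $f_i\in\F^{DI}$. Then for each $u=(u_1,\ldots,u_m)$ there is an agent $j(u)$ whose preference is the social preference at all such profiles with utilities $u$.
\item\label{it:allDI} Suppose that its domain consists of all profiles of time preferences with $h_t(c)\leq h_{t+1}(c)<c$ for all $t$ and $c$. Then it is dictatorial.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems~\ref{thm:nash} and \ref{thm:DI} together answer the question of CEM about aggregating utilities and discount factors jointly. If the planner knows the utilities up to scale, the admissible rules are exactly the Nash rules, with weights that may depend on $u$ but not on $f$. If she knows only the rankings of dated rewards, she must defer to one agent. The difference arises because, in discrete time, these rankings do not identify the utility of an exponential discounter, even up to a power.
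\end{remark}

\section{Discussion and conclusion}

\subsection{Geometric, linear and parimutuel aggregation}

Three familiar ways of combining discount factors all come from the Nash rule. Suppose that $\eta\gg0$.

On dated rewards, society maximizes discounted utility, with utility $\prod_iu_i^{\eta_i}$ and discount factor $\prod_if_i^{\eta_i}$. The social rate is thus a fixed average of the individual rates. Decreasing impatience is inherited, and a society of exponential discounters is exponential.

For small changes to a public stream $x$, with linear utilities, the relevant object is the gradient of $\sum_i\eta_i\log U_i$. It gives date $t$ the weight
\[
\sum_i\frac{\eta_i}{U_i(x;f)}f_i(t).
\]
This is a linear average, as in \citet{weitzman}. So declining social rates that are due only to disagreement are consistent with our axioms for marginal projects, but not for stand-alone dated rewards.

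Finally, let consumption be private, with linear utilities, summable discount factors, and one unit to divide at each date. Maximizing the Nash product is the program of \citet{EG}. At an optimum $x^*$, put
\[
p(t)=\max_i\frac{\eta_i}{U_i(x^*;f)}f_i(t).
\]
The first-order conditions assign the date-$t$ good only to agents who attain the maximum. Hence at prices $p$ agent $i$ spends exactly $\eta_i$, and can buy nothing better with that income. These are the parimutuel prices studied by CEM.

\subsection{Conclusion}

Pareto, together with mild limits on the influence of the past and of the remote future, determines the social criterion up to a vector of weights. It also determines which models of individual time preference can be aggregated at all.

Our arguments use nonnegative, unbounded utilities and a nonparametric domain of discount factors. They do not cover bounded utilities, alternatives that some agent finds worse than nothing, or rules defined only for exponential or $\beta$-$\delta$ profiles.

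\section{Appendix}

For a profile $f$, write
\[
v_f(x)=(\log U_i(x;f))_{i\in M},\qquad S_f(t)=(-\log f_i(t))_{i\in M},
\]
and let $\ell_i(c)=\log u_i(c\one)$. Thus $v_f(c,t)=\ell(c)-S_f(t)$. Each coordinate of $v_f(\la x)$ is continuous and strictly increasing in $\la$.

\subsection{Proof of Theorem~\ref{thm:nash}}

A Nash rule satisfies all the axioms. Indeed, $U_i(x;f)$ depends only on the values of $f_i$ on the support of $x$, a delay of $t$ periods turns $U_i(x;f^t)$ into $f_i(t)U_i(x;f^t)$, and rescaling $U_i$ does not change the ranking. Time consistency implies Weak time consistency. IIA implies both Weak time consistency and Continuity, by taking $J$ to be the union of the supports of the two streams. It remains to show that \eqref{it:weak} implies \eqref{it:nash}.

\begin{lemma}\label{lem:bridge}
Let $\F$ be rich, $f,f'\in\F^M$, $n\in\Na$ and $q,z^1,z^2,z^3\in\Re^m$. There are $g,g'\in\F^M$, a date $T>n$, and dated rewards $x^1,x^2,x^3$, with integer amounts and dates at least $T$, such that:
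\begin{enumerate}
\item $g$ agrees with $f$, and $g'$ with $f'$, up to $n$;
\item $g^T=(g')^T$;
\item $v_g(x^k)=z^k$ and $v_{g'}(x^k)=z^k+q$ for $k=1,2,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an $\ep$ that works in the definition of richness for $n$ and all the $f_i$ and $f_i'$. Utilities are unbounded, so we may choose integers $c_1,c_2,c_3$, one after another, so that the vectors $s^k=\ell(c_k)-z^k$ satisfy
\[
s^1\gg S_f(n),\qquad s^1-q\gg S_{f'}(n),\qquad s^3\gg s^2\gg s^1.
\]
Next choose integers $n_1,n_2,n_3$, one after another, so that the positive vectors
\[
r=\frac{s^1-S_f(n)}{n_1},\quad r'=\frac{s^1-q-S_{f'}(n)}{n_1},\quad r^2=\frac{s^2-s^1}{n_2},\quad r^3=\frac{s^3-s^2}{n_3}
\]
satisfy $\ep\one\gg r\gg r^2\gg r^3$ and $\ep\one\gg r'\gg r^2$.

Let $g$ agree with $f$ up to $n$, and then have rates $r$ for $n_1$ periods, $r^2$ for $n_2$ periods, and $r^3$ forever. Define $g'$ in the same way from $f'$, with $r'$ in place of $r$. Both profiles are in $\F^M$ by richness. With $T_k=n+n_1+\cdots+n_k$, we have $S_g(T_k)=s^k$ and $S_{g'}(T_k)=s^k-q$. Take $T=T_1$ and $x^k=(c_k,T_k)$.
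\end{proof}

\begin{lemma}\label{lem:transfer}
Assume Pareto and \eqref{it:weak}. If $x\succ_f y$ and
\[
v_{f'}(x')-v_{f'}(y')\gg v_f(x)-v_f(y),
\]
then $x'\succ_{f'}y'$.
\end{lemma}

\begin{proof}
Suppose that $y'\succeq_{f'}x'$. Replace $x'$ by $\la x'$, with $\la<1$ close to $1$. This preserves the displayed inequality, and by Pareto we now have $y'\succ_{f'}x'$. Choose $q$ with $v_{f'}(x')-v_f(x)\gg q\gg v_{f'}(y')-v_f(y)$, and then $z^1,z^2$ with
\[
v_f(x)\ll z^1\ll v_{f'}(x')-q,\qquad v_{f'}(y')-q\ll z^2\ll v_f(y).
\]
Let $n$ exceed every date in the supports of the four streams, and also the horizons that Continuity provides for $x\succ_fy$ and $y'\succ_{f'}x'$. Apply Lemma~\ref{lem:bridge}. The utilities of $x$ and $y$ are the same under $g$ as under $f$, and likewise for $x',y'$ under $g'$ and $f'$. So Pareto and Continuity give
\[
x^1\succ_g x\succ_g y\succ_g x^2,\qquad x^2\succ_{g'}y'\succ_{g'}x'\succ_{g'}x^1.
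\]
Since $g^T=(g')^T$, this contradicts Weak time consistency.
\end{proof}

\begin{lemma}\label{lem:cone}
Suppose that $P\subseteq\Re^m$ satisfies:
\begin{itemize}
\item[(a)] $d\in P$ whenever $d\gg0$;
\item[(b)] $0\notin P$;
\item[(c)] $P+P\subseteq P$;
\item[(d)] for all $d\in\Re^m$ and $\ep>0$, either $\ep\one+d\in P$ or $\ep\one-d\in P$.
\end{itemize}
Then there is $\eta\in\Delta$ such that $\eta\cdot d>0$ implies $d\in P$.
\end{lemma}

\begin{proof}
Let $\Phi(d)=\sup\{b\in\Re:d-b\one\in P\}$. By (a), $\Phi(d)\geq\min_id_i$. If $b>\max_id_i$, then $b\one-d\in P$, so $d-b\one\notin P$ by (b) and (c). Hence $\Phi(d)\leq\max_id_i$.

By (c), $\Phi$ is superadditive. Apply (d) to $d-(\Phi(d)+2\ep)\one$. The first alternative is impossible, so $\Phi(-d)\geq-\Phi(d)-3\ep$. Letting $\ep\to0$, we have $\Phi(-d)\geq-\Phi(d)$ for all $d$. Therefore
\[
\Phi(d)\geq\Phi(d+d')+\Phi(-d')\geq\Phi(d+d')-\Phi(d'),
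\]
and $\Phi$ is additive. An additive function that lies between the minimum and the maximum has the form $\Phi(d)=\eta\cdot d$ with $\eta\in\Delta$. If $\eta\cdot d>0$, then $d-b\one\in P$ for some $b>0$, so $d\in P$ by (a) and (c).
\end{proof}

Now let $P$ be the set of $d$ such that $d\gg v_f(x)-v_f(y)$ for some $f,x,y$ with $x\succ_fy$. This set is open. By Lemma~\ref{lem:transfer},
\begin{equation}\label{eq:decisive}
x\succ_fy\quad\text{whenever}\quad v_f(x)-v_f(y)\in P.
\end{equation}
By Lemma~\ref{lem:bridge}, any three vectors are the values of $v_g$ at three dated rewards, for some profile $g$. We use this to check the hypotheses of Lemma~\ref{lem:cone}.

For (a), realize the vectors $d/2$ and $0$, and apply Pareto. For (b), take $x=y$ in \eqref{eq:decisive}. For (c), let $d,d'\in P$, choose $\bar d\in P$ with $\bar d\ll d$, and realize $\bar d+d'$, $d'$ and $0$. Then $x^1\succ_gx^2\succ_gx^3$ by \eqref{eq:decisive}, so $d+d'\in P$. For (d), realize $d$ and $0$. If $x^2\succ_gx^1$, then $\ep\one-d\in P$. Otherwise $\la x^1\succ_gx^2$ for all $\la>1$, and $\ep\one+d\in P$.

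We obtain $\eta\in\Delta$ such that $\eta\cdot v_f(x)>\eta\cdot v_f(y)$ implies $x\succ_fy$. If $\eta\cdot v_f(x)=\eta\cdot v_f(y)$, then $\la x\succ_fy$ for all $\la>1$. Hence $x\succeq_fy$, and symmetrically $y\succeq_fx$. So the aggregator is the Nash rule with weights $\eta$. The weights are unique because every vector occurs as a difference $v_g(x^1)-v_g(x^2)$. \qed

\subsection{Proof of Theorem~\ref{thm:generic}}

Let $Q$ be the countable set of dated rewards with integer amounts. Call $f$ \df{full} if, for every $T$, the vectors $v_f(x)$ with $x\in Q$ dated $T$ or later are dense in $\Re^m$. Given $T$ and a nonempty open box, the set of profiles for which some such vector lies in the box is open. It is dense by Lemma~\ref{lem:bridge}. So the full profiles form a dense $G_\delta$ set. Changing finitely many rates translates all the late vectors by a constant, and so preserves fullness.

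For $z,z'\in\Re^m$, let $E(z,z')$ be the set of full profiles $f$ for which there are $x,y\in Q$ with
\[
v_f(x)\ll z,\qquad v_f(y)\gg z',\qquad x\succ_fy.
\]
This set is Borel. By fullness and Pareto, $x$ can be replaced by a slightly better reward, and $y$ by a slightly worse one, both dated as late as we wish. Weak time consistency therefore implies that, if $f^T=g^T$ and $S_f(T)-S_g(T)=q$, then
\begin{equation}\label{eq:shift}
f\in E(z,z')\iff g\in E(z+q,z'+q).
\end{equation}

\medskip\noindent\textbf{A zero--one law}

We claim that if $E(z,z')$ is not meager, then $E(z+q,z'+q)$ is residual for every $q$. Suppose otherwise. Borel sets have the Baire property, so there are nonempty basic open sets $O,O'$ such that $E(z,z')$ is residual in $O$ and $E(z+q,z'+q)$ is meager in $O'$. For some $n$, these open sets restrict only the rates before date $n$.

Choose $f\in O$ and $g\in O'$, and adjust their rates at date $n$ so that $S_f(n+1)-S_g(n+1)=q$. Consider the map that adds, at each date $t\leq n$, the rates of $g$ minus those of $f$, and leaves later rates unchanged. It is a homeomorphism from an open neighborhood $V\subseteq O$ of $f$ onto an open neighborhood $V'\subseteq O'$ of $g$. By \eqref{eq:shift}, it carries $E(z,z')\cap V$ onto $E(z+q,z'+q)\cap V'$. The latter set is then both residual and meager in $V'$, which contradicts Baire's theorem.

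\medskip\noindent\textbf{Obtaining the weights}

Let $P=\{d:E(d,0)\text{ is residual}\}$. By the claim, $E(z,z')$ is residual if $z-z'\in P$, and meager otherwise. We check the hypotheses of Lemma~\ref{lem:cone}.

By Pareto, $E(d,0)$ contains every full profile when $d\gg0$, and $E(0,0)$ is empty. This gives (a) and (b). Pareto and transitivity give
\[
E(d+d',d')\cap E(d',0)\subseteq E(d+d',0),
\]
and hence (c). For (d), let $f$ be full, and choose $x,x',y\in Q$ with
\[
d\ll v_f(x')\ll v_f(x)\ll d+\ep\one,\qquad 0\ll v_f(y)\ll\ep\one.
\]
If $x\succ_fy$, then $f\in E(d+\ep\one,0)$. Otherwise $y\succ_fx'$, and $f\in E(\ep\one,d)$. So one of these two sets is not meager, which gives (d).

Let $\eta$ be as in Lemma~\ref{lem:cone}. The intersection of the sets $E(z,z')$, over rational $z,z'$ with $\eta\cdot z>\eta\cdot z'$, is residual. Let $f$ belong to it, and let $x,y\in\A$ satisfy $\eta\cdot v_f(x)>\eta\cdot v_f(y)$. Choose rational $z\ll v_f(x)$ and $z'\gg v_f(y)$ with $\eta\cdot z>\eta\cdot z'$. Since $f\in E(z,z')$, Pareto gives $x\succ_fy$. Ties are handled as in the proof of Theorem~\ref{thm:nash}. \qed

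\subsection{Proof of Theorem~\ref{thm:models}}

The listed rules clearly satisfy the axioms, so consider an aggregator that satisfies them.

Let $H=\prod_iH_i$ act on $\Re^m_{++}$ coordinate by coordinate, and let $e\in H$ be the identity. A profile is a sequence $\w=(\w_0,\w_1,\ldots)$ in $H$. A \df{word} $w=(w_0,\ldots,w_{k-1})$ is a finite sequence in $H$, of length $|w|=k$. It acts by $w(a)=w_0\circ\cdots\circ w_{k-1}(a)$. Juxtaposition denotes concatenation, and $\w|t$ is the word formed by the first $t$ entries of $\w$.

\medskip\noindent\textbf{Social tradeoffs}

Fix a profile and dates $s$ and $s+t$. For each $c$ there is a unique $d$ such that society is indifferent between $(c,s+t)$ and $(d,s)$. This follows from Pareto, closedness, and the connectedness of $\Re_{++}$. By Weak time consistency, $d$ depends on the profile only through its entries $\tau=(\w_s,\w_{s+1},\ldots)$. Write $d=G_s(\tau,t)(c)$. These maps have three properties.

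\begin{itemize}
\item[(i)] By Pareto, $G_s(\tau,t)(c)$ lies between the smallest and largest coordinates of $(\tau|t)(c\one)$. It is strictly increasing in $c$ by Pareto, and continuous by closedness. So $G_s(\tau,t)$ is a homeomorphism of $\Re_{++}$.
\item[(ii)] By transitivity, $G_s(w\tau,|w|+t)=G_s(w\tau,|w|)\circ G_{s+|w|}(\tau,t)$.
\item[(iii)] Suppose that $\tau^n$ agrees with $\tau$ on longer and longer initial segments. By Continuity, $G_s(\tau^n,t)\to G_s(\tau,t)$ pointwise. As these are increasing homeomorphisms, their inverses also converge pointwise.
\end{itemize}
For a word $w$, put $B^w_s=G_s(we^\infty,|w|)$.

\medskip\noindent\textbf{Only individual present values matter}

Fix $a\in\Re^m_{++}$, and suppose that
\[
(\tau|t)(c\one)=a\qquad\text{and}\qquad w(a)=d\one.
\]
By the definition of a model, there exist such $(\tau,t,c)$ and such $(w,d)$ for every $a$. Fix $s$ and $n\geq s+|w|$. Consider a profile with the word $w$ starting at date $s$, then $e$ until date $n$, and then $\tau$. All agents are indifferent between $(c,n+t)$ and $(d,s)$, so by (i) society is too. Also by (i), the social tradeoff across the block of $e$'s is the identity. So (ii) gives
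\[
d=G_s\big(we^{\,n-s-|w|}\tau,|w|\big)\big(G_n(\tau,t)(c)\big).
\]
By (iii),
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}G_n(\tau,t)(c)=(B^w_s)^{-1}(d).
\end{equation}
The left side does not involve $(s,w,d)$, and the right side does not involve $(\tau,t,c)$. Both therefore equal a number $W(a)$ that depends only on $a$. By (i), $\min_ia_i\leq W(a)\leq\max_ia_i$.

For any word $w$ and any $d$, we may take $a=w^{-1}(d\one)$ in \eqref{eq:limit}. This shows that $B^w_s$ does not depend on $s$; call it $B^w$. If $\tau=ww'e^\infty$ and $|w|=t$, then (ii) gives $G_s(\tau,t)=B^{ww'}\circ(B^{w'})^{-1}$. This does not depend on $s$ either, so it equals its limit in \eqref{eq:limit}:
\begin{equation}\label{eq:welfarism}
G_s(\tau,t)(c)=W\big((\tau|t)(c\one)\big).
\end{equation}
By (iii), equation \eqref{eq:welfarism} extends to every $\tau$. Thus, at every profile, society ranks dated rewards by applying $W$ to the vector of individual present values.

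\medskip\noindent\textbf{Invariance}

Let $h\in H$, and write $a=h'(c\one)$ with $h'\in H$. Applying (ii) and \eqref{eq:welfarism} to the profile $hh'e^\infty$, we get $W(h(a))=B^h(W(a))$. If $a\leq b$, then $a=h(b)$ for some $h\in H$. Since $B^h(c)\leq c$ by (i), it follows that $W$ is non-decreasing.

Let $\Gamma_i$ be the group generated by $H_i$. It acts transitively on $\Re_{++}$. Each $H_i$ contains the identity, so $H$ generates $\Gamma=\prod_i\Gamma_i$. We regard $\Gamma_i$ as a subgroup of $\Gamma$. For each $\gamma\in\Gamma$, there is then an increasing homeomorphism $\rho(\gamma)$ of $\Re_{++}$ with
\begin{equation}\label{eq:rho}
W\circ\gamma=\rho(\gamma)\circ W.
\end{equation}
As $W$ is onto, $\rho(\gamma)$ is unique and $\rho$ is a homomorphism.

\medskip\noindent\textbf{Active agents}

Write $c\approx_ic'$ if $W(c,a_{-i})=W(c',a_{-i})$. By \eqref{eq:rho} and the transitivity of the other agents' groups, this equivalence relation does not depend on $a_{-i}$. Its classes are intervals, and $\Gamma_i$ permutes them. If some point is interior to its class, then every point is, by transitivity. In that case all classes are open, so there is only one class. Hence $W$ is either independent of $a_i$ or strictly increasing in $a_i$.

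Call $i$ \df{active} in the second case, and let $K$ be the set of active agents. It is nonempty because $W(c\one)=c$. If $K=\{j\}$, then $W(a)=a_j$ and the aggregator is dictatorial. Assume from now on that $|K|\geq2$.

We claim that $\rho(\Gamma_j)$ is transitive for each $j\in K$. Fix $c$, and let $\psi(b)$ be the value of $W$ when coordinate $j$ equals $b$ and all others equal $c$. By \eqref{eq:rho}, $\psi\circ\gamma=\rho(\gamma)\circ\psi$ for $\gamma\in\Gamma_j$. Since $\psi(c)=c$, the orbit of $c$ under $\rho(\Gamma_j)$ is the range of $\psi$. The function $\psi$ is continuous at $c$, because $\psi(b)$ lies between $b$ and $c$. It is then continuous at each $\gamma(c)$, that is, everywhere. It is also strictly increasing, so its range is open. Thus all orbits are open, and by connectedness there is only one.

\medskip\noindent\textbf{Active agents have discounting models}

Let $i,j\in K$ be distinct, and suppose that $\gamma\in\Gamma_i$ fixes a point $c$. Evaluating \eqref{eq:rho} at $c\one$ shows that $\rho(\gamma)$ fixes $c$. But $\rho(\gamma)$ commutes with the transitive group $\rho(\Gamma_j)$, so it fixes every point. Then $W\circ\gamma=W$. Since $i$ is active, $\gamma$ is the identity.

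We now use H\"older's theorem in the following form \citep[Section 2.2.4]{navas}. \emph{Suppose that, in a group of increasing homeomorphisms of an open interval, only the identity has a fixed point. Then the group, ordered pointwise, admits an order-preserving injective homomorphism into $(\Re,+)$.}

Let $\theta$ be such a homomorphism for $\Gamma_i$, and define $\ell_i(\gamma(1))=\theta(\gamma)$. Then $\ell_i:\Re_{++}\to\Re$ is well defined and strictly increasing, and $\ell_i\circ\gamma=\ell_i+\theta(\gamma)$. Its range is an uncountable subgroup of $\Re$, and is therefore dense. A monotone function with dense range is continuous, so $\ell_i$ is a homeomorphism onto $\Re$. Put $u_i=\exp\ell_i$ and $u_i(0)=0$. Each $h\in H_i$ multiplies $u_i$ by some $\delta\in(0,1]$, and every such $\delta$ occurs because $H_i$ is a model. So $H_i$ is a discounting model.

\medskip\noindent\textbf{The Nash product}

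In the coordinates $z=(\ell_i(a_i))_{i\in K}$, the function $W$ becomes a strictly increasing function $\widetilde W$ on $\Re^K$. By \eqref{eq:rho}, the order that it represents is invariant under all translations. Fix $j\in K$, and let $\one_j$ be the $j$th unit vector. Since $\rho(\Gamma_j)$ is transitive, for each $z$ there is a unique number $\Phi(z)$ with $\widetilde W(z)=\widetilde W(\Phi(z)\one_j)$. Translation invariance gives
\[
\widetilde W(z+z')=\widetilde W\big(\Phi(z)\one_j+z'\big)=\widetilde W\big((\Phi(z)+\Phi(z'))\one_j\big).
\]
So $\Phi$ is additive and strictly increasing, and represents the same order as $\widetilde W$. Hence $\Phi(z)=\eta\cdot z$ with $\eta\gg0$. The present values of $(c,t)$ have coordinates $z_i=\log(f_i(t)u_i(c))$, which completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:DI}}

\mbox{}

\medskip\noindent\textbf{Statement \eqref{it:DU}}

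For each $u$, Theorem~\ref{thm:nash} with $\F=\F^{DI}$ shows that the aggregator is a Nash rule on the profiles with utilities $u$. Let $\eta(u)$ be its weights. Suppose that $\eta=\eta(u)$ has two positive coordinates.

Fix $c>d>0$ and let $s=\ell(c)-\ell(d)\gg0$. No coordinate is constant on the hyperplane $\{r:\eta\cdot r=\eta\cdot s\}$. So we can choose $r\gg0$ in this hyperplane such that no $s_i/r_i$ is an integer. Consider the profile with $f_i(t)=\exp(-r_it)$. Let $G(b)$ be the social present value of $(b,1)$, so that
\[
\eta\cdot\ell(G(b))=\eta\cdot\ell(b)-\eta\cdot r.
\]
The map $G$ is an increasing homeomorphism, and $G(c)=d$.

Take distinct $c_1,\ldots,c_m$ close to $c$. For each $i$, the $2m$ numbers $\ell_i(c_k)$ and $\ell_i(G(c_k))$, $k=1,\ldots,m$, are then distinct modulo $r_i$. Let $p_i$ be a Lipschitz function with period $r_i$ that equals $1$ at $\ell_i(c_i)$ and $0$ at the other $2m-1$ numbers. For small $\ep>0$, the map $z\mapsto z+\ep p_i(z)$ is an increasing homeomorphism of $\Re$ that commutes with translation by $r_i$. Put
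\[
\tilde\ell_i=\ell_i+\ep\,p_i\circ\ell_i,\qquad \tilde u_i=\exp\tilde\ell_i.
\]
Then $(\tilde u_i,f_i)$ and $(u_i,f_i)$ define the same time preference.

Society is indifferent between $(c_k,1)$ and $(G(c_k),0)$. Applying the Nash rule for $\tilde u$, we obtain
\[
\sum_i\eta_i(\tilde u)\big[\tilde\ell_i(c_k)-r_i-\tilde\ell_i(G(c_k))\big]=0,\qquad k=1,\ldots,m.
\]
The matrix of this system is $A+\ep I$, where $A_{ki}=\ell_i(c_k)-r_i-\ell_i(G(c_k))$. It is nonsingular for all small $\ep>0$. So $\eta(\tilde u)=0$, a contradiction. Hence $\eta(u)$ is a unit vector.

\medskip\noindent\textbf{Statement \eqref{it:allDI}}

Let $\w=(h_{i,t})$ be a profile at which society strictly prefers $x$ to $y$. Let $n\geq1$ exceed the dates of $x$ and $y$ and the horizon given by Continuity. Call $u$ \df{adapted} if there is $\ep>0$ such that
\[
\ell_i(c)-\ell_i(h_{i,n-1}(c))\geq\ep\quad\text{for all }i\text{ and }c.
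\]
Adapted utilities exist. Indeed, $h_{i,n-1}$ has no fixed point, so we can let $\ell_i$ increase continuously from $-1$ to $0$ on $[h_{i,n-1}(1),1]$, and extend it by $\ell_i\circ h_{i,n-1}=\ell_i-1$.

We claim that if $u$ is adapted, then agent $j=j(u)$ weakly prefers $x$ to $y$. Let $(a_i,n)$ and $(b_i,n)$ be indifferent, for agent $i$, to $x$ and $y$ respectively. Suppose that $b_j>a_j$. Choose $z^1,z^2$ with
\[
z^1_i>\ell_i(a_i)-n\ep\quad\text{and}\quad z^2_i<\ell_i(b_i)-n\ep\quad\text{for all }i,\qquad z^2_j>z^1_j.
\]
Apply Lemma~\ref{lem:bridge} with $\F=\F^{DI}$ to the profile $f_i(t)=\exp(-\ep t)$, to obtain $g$, $x^1$ and $x^2$. Let $\w'$ have the tradeoffs of $\w$ before date $n$, and those of $(u,g)$ from date $n$ on. The rates of $g$ are at most $\ep$, so $\w'$ is in the domain.

At $\w'$, Pareto and Continuity give $x^1\succ x\succ y\succ x^2$. At $(u,g)$, society follows agent $j$ and strictly prefers $x^2$ to $x^1$. This contradicts Weak time consistency and proves the claim.

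Next we show that $j(u)$ does not depend on $u$. Given $u$ and $u'$, let $u''_i=u_iu'_i$. Take an exponential profile with utilities $u$ in which the agents' present values of $(1,1)$ are all different. Then any two agents disagree strictly about some pair of dated rewards. Society follows $j(u)$ at this profile, and $u''$ is adapted to it for every $n$. The claim forces $j(u'')=j(u)$. In the same way, $j(u'')=j(u')$.

So there is one agent $j$ who, at every profile, weakly prefers $x$ to $y$ whenever society strictly does. Equivalently, if $j$ strictly prefers $y$ to $x$, then $y\succeq x$. Applying this to $\la y$, with $\la<1$ close to $1$, and using Pareto, we get $y\succ x$. Ties are handled as in the proof of Theorem~\ref{thm:nash}. Hence $j$ is a dictator. \qed

\end{document}
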